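\documentclass[12pt,oneside]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\DP}{\mathbf{DP}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}

\newcommand{\algproblem}[3]{%
\par\addvspace{.5\baselineskip}\noindent
\begin{tabularx}{\textwidth}{@{}lX@{}}
\hline\hline
\multicolumn{2}{@{}l}{#1}\\
\textbf{In:} & #2\\
\textbf{Question:} & #3\\
\hline\hline
\end{tabularx}
\par\addvspace{.5\baselineskip}}

\title[One-variable equations over the lamplighter group]{A short proof that one-variable equations over the lamplighter group are decidable}
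\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Ushakov and Y.~Wang proved that solvability of one-variable equations over
the lamplighter group $\MZ_2\wr\MZ$ is decidable. We give a short proof in which
one count of linear conditions replaces the division procedures used before.
The proof yields an exponential-time algorithm and membership in $\NP$.
For a generic equation, linear time is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$. A \emph{one-variable
equation} over $G$ is an expression $w=1$, where $w$ is a group word in $X$ and
one more letter $x$. A \emph{solution} is an element of $G$ that makes $w$
trivial when substituted for $x$. The size of the equation is the length $|w|$.
This paper is about the lamplighter group $L_2=\MZ_2\wr\MZ$ with its standard
generators $a$ and $t$.

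\algproblem
{\textsc{Diophantine problem for one-variable equations over $L_2$} $(\DP_1(L_2))$.}
{A group word $w$ in the letters $a,t,x$.}
{Does $w=1$ have a solution in $L_2$?}

\noindent
We write $\sigma_t(w)$ and $\sigma_x(w)$ for the exponent sums of $t$ and $x$ in $w$.

\subsection{Equations in the lamplighter and related groups}

Systems of equations are undecidable over $\MZ\wr\MZ$ \cite{MR,Dong}. For $L_2$
the same question is listed as open in \cite{CM}, while the problem for quadratic
equations is $\NP$-complete \cite{UWe}. One-variable equations over free groups
go back to R.~Lyndon \cite{Lyndon} and can be solved in cubic time \cite{FJ}.
N.~Repin \cite{Repin} showed that they are undecidable over some finitely
generated nilpotent groups.

Decidability of $\DP_1(L_2)$ is due to A.~Ushakov and Y.~Wang, who gave two
proofs. In both, the main case is $\sigma_x(w)=0$, and the task is to bound the
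position $\delta$ of the lamplighter in some solution. The first proof
\cite{UW1} studies long division of piecewise periodic polynomials by means of
finite automata and obtains
\begin{equation}\label{eq:old}
|\delta|\le 2^{|w|^2/2}+2|w|^2+3|w|+1.
\end{equation}
The second proof \cite{UW2}, which incorporates suggestions of an anonymous
referee, is the simplest one we know of. It passes to polynomials in two
variables, divides one by the other over the field $\MZ_2(z)$, and derives
separate bounds for a zero and a nonzero remainder. It gives an exponential-time
algorithm and membership in $\NP$. Both papers also show that the generic-case
complexity is nearly quadratic.

\subsection{Our contribution}

We give a self-contained proof of the following statements, where $n=|w|$.
\begin{itemize}
\item
If $\sigma_x(w)=0$ and $w=1$ is solvable, then some solution satisfies
$|\delta|\le 2^{n/2}$ (Theorem~\ref{th:main}). This improves \eqref{eq:old}.
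\item
$\DP_1(L_2)$ is decidable in $O(2^n n^2\log n)$ time and belongs to $\NP$
(Corollaries~\ref{co:decidable} and~\ref{co:NP}).
\item
Equations with $\sigma_x(w)\ne0$ are decidable in $O(n^2\log n\log\log n)$ time
and form a generic set. In fact, the generic-case complexity of $\DP_1(L_2)$ is
linear (Propositions~\ref{pr:nonzero} and~\ref{pr:generic}).
\end{itemize}

The new step is Lemma~\ref{le:lift}. A solution of $w=1$ gives an identity
$$
D(z,z^\delta)\,f(z)=N(z,z^\delta),
$$
where the polynomials $D$ and $N$ depend only on $w$. We would like to replace
$z^\delta$ with an independent variable $y$, by writing each exponent as
$i+j\delta$ with $0\le i<|\delta|$. The only obstacle is that multiplication by
$D$ can push $i$ out of this range. So we first multiply $f$ by a short
polynomial $g(z)$ that clears the few residues $i$ for which this can happen.
Such a $g$ exists because it has more coefficients than there are conditions on
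it. The result is an identity $DQ=gN$ that does not involve $\delta$, and it lets
us change $\delta$ by any multiple of the order of $z$ modulo $g$.

In the language of \cite{UW2}, the identity $DQ=gN$ says that the remainder is
zero. Since we read it off from a solution, there is no division in two variables
to carry out and no remainder to estimate. We also need no separate treatment of
negative $\delta$, or of the values of $\delta$ at which the divisor vanishes.

\subsection{Sources of the method}

The translation into a divisibility problem (Section~\ref{se:translation}) and
the use of periodicity modulo a fixed polynomial come from \cite{UW1}. The
variable $y$ is used as in \cite{UW2}. The map $y\mapsto z^\delta$ is Kronecker's
substitution, and finding a multiplier by counting linear conditions is the
classical device behind Pad\'e approximation and Siegel's lemma. Identities are
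lifted from one variable to two in a similar way in work on lacunary polynomials
\cite{FFK,Filaseta}. There the modulus is chosen so that the exponents avoid
certain residues; here the modulus is given and we choose a multiplier.

Equidistribution of exponent sums (Lemma~\ref{le:equi}) is well known, see
\cite{Rivin,CDDHS}. The observation that random one-variable equations are
unsolvable was made for abelian and nilpotent groups by R.~Gilman, A.~Myasnikov
and V.~Roman'kov \cite{GMR}.

\subsection{Model of computation}

As in \cite{UW1}, time is measured on a random-access machine. Polynomials are
stored as arrays of coefficients.

\subsection{Outline}

Sections~\ref{se:Laurent} and~\ref{se:lamplighter} fix notation.
Section~\ref{se:translation} turns an equation into a divisibility problem and
settles the case $\sigma_x(w)\ne0$ and the generic case.
Section~\ref{se:main} proves decidability; it does not depend on the generic-case
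analysis.

\section{Preliminaries: Laurent polynomials}
\label{se:Laurent}

Let $\MZ_2[z^\pm]$ be the ring of Laurent polynomials over the two-element field.
For $f\ne0$, let $\deg f$ and $\ord f$ be the largest and the smallest exponents
in $f$, and put $\spn f=\deg f-\ord f$. The span of a product is the sum of the
spans. We write $u\mid v$ if $v=uf$ for some $f\in\MZ_2[z^\pm]$. In particular,
$0\mid 0$.

Division with remainder for polynomials in $\MZ_2[z]$ of degree at most $k$ takes
$O(k\log k\log\log k)$ time \cite[Theorem 8.23 and Section 9.1]{GG}. The same time
suffices to test $u\mid v$ for Laurent polynomials with exponents in $[-k,k]$:
if both are nonzero, shift them to have order $0$ and divide in $\MZ_2[z]$.

For $Q\in\MZ_2[z^\pm,y^\pm]$ and $\delta\in\MZ$ put
$$
Q_\delta=Q(z,z^\delta)\in\MZ_2[z^\pm].
$$
The map $Q\mapsto Q_\delta$ is a ring homomorphism that fixes $\MZ_2[z^\pm]$.

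\begin{lemma}\label{le:Kronecker}
For $\delta\ne0$, the map $Q\mapsto Q_\delta$ is a bijection from the set of all
$Q\in\MZ_2[z,y^\pm]$ with $\deg_z Q<|\delta|$ (including $Q=0$) onto $\MZ_2[z^\pm]$.
\end{lemma}

\begin{proof}
The map sends $z^iy^j$ to $z^{i+j\delta}$, and every integer is uniquely of the
form $i+j\delta$ with $0\le i<|\delta|$ and $j\in\MZ$.
\end{proof}

\section{Preliminaries: the lamplighter group}
\label{se:lamplighter}

We realize $L_2$ as the set of pairs $(\delta,f)\in\MZ\times\MZ_2[z^\pm]$ with
the product
\begin{equation}\label{eq:product}
(\delta_1,f_1)(\delta_2,f_2)=(\delta_1+\delta_2,\ f_1+z^{\delta_1}f_2).
\end{equation}
Here $\delta$ is the position of the lamplighter and $f$ lists the lamps that are
on. The generators are $a=a^{-1}=(0,1)$ and $t=(1,0)$, and
$(\delta,f)^{-1}=(-\delta,z^{-\delta}f)$. The coordinates used in \cite{UW1}
differ from these only by a shift of $f$.

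\section{One-variable equations: translation to divisibility}
\label{se:translation}

Let $w=s_1\cdots s_n$ with $s_k\in\{a^{\pm1},t^{\pm1},x^{\pm1}\}$. For
$0\le k\le n$ put $w_k=s_1\cdots s_k$ and
$\mu_k=z^{\sigma_t(w_k)}y^{\sigma_x(w_k)}$. Define
$$
N=\sum_{s_k=a^{\pm1}}\mu_{k-1},
\qquad
D=\sum_{s_k=x}\mu_{k-1}+\sum_{s_k=x^{-1}}\mu_k .
$$

\begin{lemma}\label{le:translation}
The element $x=(\delta,f)$ is a solution of $w=1$ if and only if
\begin{equation}\label{eq:conditions}
\sigma_t(w)+\delta\,\sigma_x(w)=0
\quad\mbox{and}\quad
D_\delta f=N_\delta .
\end{equation}
\end{lemma}

\begin{proof}
After the substitution, $w_k$ has first coordinate
$\sigma_t(w_k)+\delta\,\sigma_x(w_k)$. By \eqref{eq:product}, the letter $s_k$
contributes its own second coordinate, multiplied by $(\mu_{k-1})_\delta$, to the
second coordinate of $w$. This contribution is $0$ for $t^{\pm1}$,
$(\mu_{k-1})_\delta$ for $a^{\pm1}$, $(\mu_{k-1})_\delta f$ for $x$, and
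$(\mu_{k-1})_\delta z^{-\delta}f=(\mu_k)_\delta f$ for $x^{-1}$. Hence $w$ takes
the value $(\sigma_t(w)+\delta\,\sigma_x(w),\ N_\delta+D_\delta f)$.
\end{proof}

Call $\delta\in\MZ$ a \emph{witness} for $(D,N)$ if $D_\delta\mid N_\delta$.

\subsection{Equations with $\sigma_x(w)\ne0$}

\begin{lemma}\label{le:test}
Given $w$ and $\delta$, one can test whether $\delta$ is a witness in
$O(k\log k\log\log k)$ time, where $k=n(|\delta|+1)$.
\end{lemma}

\begin{proof}
All exponents of $D_\delta$ and $N_\delta$ lie in $[-k,k]$. Compute both
polynomials in one pass over $w$, and divide.
\end{proof}

\begin{proposition}\label{pr:nonzero}
If $\sigma_x(w)\ne0$, then solvability of $w=1$ can be decided in
$O(n^2\log n\log\log n)$ time.
\end{proposition}

\begin{proof}
By \eqref{eq:conditions}, the equation is solvable if and only if
$\delta=-\sigma_t(w)/\sigma_x(w)$ is an integer and a witness. Since
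$|\delta|\le n$, Lemma~\ref{le:test} gives the bound.
\end{proof}

\subsection{Generic-case complexity}

Let $w$ be a uniformly random reduced word of length $n$. A property is
\emph{generic} if its probability tends to $1$ as $n\to\infty$. Put
$\sigma=(\sigma_t,\sigma_x)$.

\begin{lemma}\label{le:equi}
For each $m\ge1$, the distribution of $\sigma(w)\bmod m$ tends to the uniform
distribution on $\MZ_m^2$.
\end{lemma}

\begin{proof}
The pairs $(s_k,\ \sigma(w_k)\bmod m)$ form a Markov chain. It moves from $(s,v)$
to $(s',v+\sigma(s'))$ with probability $1/5$ for each letter $s'\ne s^{-1}$.
Every state has exactly five predecessors, so the uniform distribution is
stationary. From any state one can read $a^{\pm1}t^ix^ja^{\pm1}s'$ for any
$i,j\ge1$ and any letter $s'$, choosing the signs to avoid cancellation. So the
chain is irreducible. It has a loop at $(a,v)$, so it is aperiodic. A finite
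irreducible aperiodic chain converges to its stationary distribution
\cite[Theorem 4.9]{LP}.
\end{proof}

\begin{proposition}\label{pr:generic}
The properties $\sigma_x(w)\ne0$ and $\sigma_t(w)\notin\sigma_x(w)\MZ$ are
generic. Hence $\DP_1(L_2)$ has linear generic-case time complexity.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:equi}, $\limsup\Pr[\sigma_x(w)=0]\le1/m$ for every $m$, which
proves the first claim. If $\sigma_t(w)\in\sigma_x(w)\MZ$, then no prime divides
$\sigma_x(w)$ without dividing $\sigma_t(w)$. Taking $m$ squarefree and using the
Chinese remainder theorem, we get
$$
\limsup_{n\to\infty}\Pr\bigl[\sigma_t(w)\in\sigma_x(w)\MZ\bigr]
\le\prod_{p\mid m}\Bigl(1-\frac{p-1}{p^2}\Bigr).
$$
The product can be made arbitrarily small because $\sum_p 1/p$ diverges. Finally,
the condition $\sigma_t(w)\notin\sigma_x(w)\MZ$ can be checked in linear time,
and by \eqref{eq:conditions} it implies that there is no solution.
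\end{proof}

\section{One-variable equations are decidable}
\label{se:main}

\subsection{From a large witness to a small one}

In the next two lemmas, $D,N\in\MZ_2[z,y]$ are any polynomials of degree at most
$A$ in $z$ and at most $B$ in $y$, where $A,B\ge0$.

\begin{lemma}\label{le:lift}
Suppose that $N\ne0$ and that $\delta$ is a witness with $|\delta|>A(B+2)$. Then
there are a nonzero $g\in\MZ_2[z]$ of degree at most $A$ and
$Q\in\MZ_2[z,y^\pm]$ such that
\begin{equation}\label{eq:lift}
DQ=gN
\quad\mbox{and}\quad
g\mid Q_\delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $d=|\delta|$ and $m=A(B+1)$, so that $A+m<d$. Let $D_\delta f=N_\delta$. By
Lemma~\ref{le:Kronecker} we have $N_\delta\ne0$. Hence $D$ and $f$ are nonzero
and $\spn f\le\spn N_\delta\le A+Bd$.

We look for a nonzero $g\in\MZ_2[z]$ of degree at most $m$ such that
\begin{equation}\label{eq:gap}
\mbox{no exponent of $gf$ is congruent to one of $d-A,\dots,d-1$ modulo $d$.}
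\end{equation}
The exponents of $gf$ lie in the interval $[\ord f,\ \deg f+m]$. Its length is at
most $A+Bd+m<(B+1)d$, so it meets each residue class modulo $d$ at most $B+1$
times. Thus \eqref{eq:gap} imposes at most $A(B+1)=m$ homogeneous linear
conditions on the $m+1$ coefficients of $g$, and a nonzero $g$ exists.

By Lemma~\ref{le:Kronecker} and \eqref{eq:gap}, we have $gf=Q_\delta$ for some
$Q\in\MZ_2[z,y^\pm]$ with $\deg_zQ<d-A$. Now $DQ$ and $gN$ both have degree less
than $d$ in $z$, and
$$
(DQ)_\delta=D_\delta\,gf=(gN)_\delta .
$$
By Lemma~\ref{le:Kronecker} again, $DQ=gN$. This proves \eqref{eq:lift}.

To lower the degree of $g$, divide $g$ and $Q$ by their greatest common divisor
in the unique factorization domain $\MZ_2[z,y^\pm]$. This divisor can be taken in
$\MZ_2[z]$, because it divides $g$. The identities $DQ=gN$ and $Q_\delta=gf$ are
preserved. Now $g$ is coprime to $Q$, so it divides $D$, and $\deg g\le A$.
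\end{proof}

\begin{lemma}\label{le:period}
Suppose that a nonzero $g\in\MZ_2[z]$, a polynomial $Q\in\MZ_2[z,y^\pm]$ and an
integer $\delta$ satisfy \eqref{eq:lift}. Then $\delta$ is a witness. Moreover,
\eqref{eq:lift} remains true when $\delta$ is replaced with a suitable $\delta'$
such that $0\le\delta'<2^{\deg g}$.
\end{lemma}

\begin{proof}
If $Q_\delta=gf$, then $gD_\delta f=gN_\delta$, so $D_\delta f=N_\delta$. Next,
$z$ is a unit of the ring $\MZ_2[z^\pm]/(g)$, which has at most $2^{\deg g}$
elements. Let $P\le2^{\deg g}$ be the order of this unit and let
$\delta'=\delta\bmod P$. Then $z^{\delta'}\equiv z^\delta$ modulo $g$, and
therefore $Q_{\delta'}\equiv Q_\delta\equiv0$ modulo $g$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
If $\sigma_x(w)=0$ and $w=1$ has a solution in $L_2$, then it has a solution
$x=(\delta,f)$ with $|\delta|\le2^{|w|/2}$.
\end{theorem}

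\begin{proof}
By Lemma~\ref{le:translation}, $\sigma_t(w)=0$, and the first coordinates of the
solutions are exactly the witnesses for $(D,N)$. The points
$(\sigma_t(w_k),\sigma_x(w_k))$ trace a closed walk in $\MZ^2$ with at most $|w|$
unit steps. If its bounding rectangle has sides $A$ and $B$, then
$2A+2B\le|w|$. Multiplying $D$ and $N$ by the same monomial does not change the
witnesses. So we may assume that $D,N\in\MZ_2[z,y]$ have degree at most $A$ in
$z$ and at most $B$ in $y$.

If $N=0$, then $0$ is a witness. Otherwise Lemmas~\ref{le:lift}
and~\ref{le:period} turn any witness with $|\delta|>A(B+2)$ into a witness in
$[0,2^A)$. In all cases there is a witness with
$$
|\delta|\le\max\{A(B+2),\,2^A\}\le2^{A+B}\le2^{|w|/2},
$$
where we used $A\le2^{A-1}$ and $B+2\le2^{B+1}$.
\end{proof}

\begin{corollary}\label{co:decidable}
$\DP_1(L_2)$ is decidable in $O(2^nn^2\log n)$ time, where $n=|w|$.
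\end{corollary}

\begin{proof}
If $\sigma_x(w)\ne0$, use Proposition~\ref{pr:nonzero}. If $\sigma_x(w)=0$ and
$\sigma_t(w)\ne0$, there is no solution. If both sums vanish, test every $\delta$
with $|\delta|\le2^{n/2}$. By Lemma~\ref{le:test}, each test takes
$O(2^{n/2}n^2\log n)$ time.
\end{proof}

\begin{corollary}\label{co:NP}
$\DP_1(L_2)$ belongs to $\NP$.
\end{corollary}

\begin{proof}
Only the case $\sigma_x(w)=\sigma_t(w)=0$ needs a certificate. Take $D,N,A,B$ as
in the proof of Theorem~\ref{th:main}. A witness with $|\delta|\le A(B+2)$ can be
checked in polynomial time by Lemma~\ref{le:test}. If all witnesses are larger,
then Lemmas~\ref{le:lift} and~\ref{le:period} give a triple $(g,Q,\delta)$
satisfying \eqref{eq:lift} with $g\ne0$, $\deg g\le A$ and $0\le\delta<2^A$. Since
$DQ=gN\ne0$, the exponents of $Q$ lie in $[0,2A]\times[-B,B]$. So the triple has
polynomial size when $\delta$ is written in binary. To check \eqref{eq:lift},
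multiply out the first condition and compute $z^{\pm\delta}$ modulo $g$ by
repeated squaring for the second. By Lemma~\ref{le:period}, any triple with
$g\ne0$ that passes this check proves solvability.
\end{proof}

The bound in Theorem~\ref{th:main} is optimal up to the constant in the exponent.

\begin{example}
Let $c=\sum_{i=0}^k c_iz^i\in\MZ_2[z]$ be a primitive polynomial of degree
$k\ge2$. Then $z$ has order $2^k-1$ modulo $(1+z)c$. Let $h=\sum_{i=0}^k h_iz^i$
be the remainder of $z^{2^{k-1}}$ modulo $(1+z)c$. Put $u=xtx^{-1}t^{-1}$ and
$$
w=(u^{c_0}a^{h_0}t)\cdots(u^{c_k}a^{h_k}t)\;t^{-k-1}\,xax^{-1}.
$$
Then $|w|\le7k+10$, both exponent sums vanish, $D=(1+z)c$, and $N=h+y$. The
witnesses are the integers $\delta\equiv2^{k-1}\pmod{2^k-1}$. Thus $w=1$ is
solvable, and every solution has $|\delta|\ge2^{k-1}-1$.
\end{example}

\end{document}
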